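\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{C}_N}
\newcommand{\ex}{\mathbf{e}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\allowdisplaybreaks

\title{Optimal inversion of deformation-stable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Methods that classify sounds or images seldom act on the samples themselves. They first compute a representation, which should ignore translations, vary little under noise and small deformations, and keep apart the signals that differ in any other way. Mallat \cite{mallat} expressed the first two requirements by precise inequalities, and built the scattering transform with them in view. The third one is much less understood.

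Waldspurger \cite{waldspurger} put forward the corresponding question as a central one for deep representations, learned or not: which information about the input do they keep? She proved that the energy of the scattering coefficients of order $n$ is controlled by the frequencies of the input above a threshold that grows exponentially with $n$. She concluded that deep layers may have to be redesigned in order to be useful.

Energy estimates do not tell which signals a representation confuses. For this, one needs a converse to deformation stability: \emph{if two signals have close representations, is one of them close to a small deformation of the other?} We determine how good such a converse can be. Informally, for signals with $N$ samples in each direction, the best constant that a deformation-stable representation can have in a H\"older inverse inequality is
\[
\exp\Big(\Theta\big(\sqrt{\log N\,\log\log N}\big)\Big).
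\]
Theorems~\ref{thm:main} and~\ref{thm:opt} give the precise statements, in every dimension. They have two main consequences.
\begin{itemize}
\item Norm preservation, non-expansiveness, translation invariance and Lipschitz stability to deformations can be achieved on all of $L^2(\R^d)$ by a representation that determines the signal, stably, up to a small deformation. It is built from explicit convolutional networks with infinitely many channels. Its inverse constant grows more slowly than any power of $N$, whereas that of the scattering transform is at least a power of $N$.
\item No representation with values in a Hilbert space does better, up to the constant in the exponential. This covers learned networks of any depth and width.
\end{itemize}

Section~\ref{s:def} sets up the problem, reviews earlier work and defines the networks. Section~\ref{s:statement} states the results. Section~\ref{s:principle} proves the inverse inequality from two lemmas, and Section~\ref{s:opt} proves its optimality from two others. The remaining proofs are gathered in Section~\ref{s:lemmas}.

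\section{Deformation-stable representations\label{s:def}}

\subsection{Definitions}

Signals are real-valued elements of $L^2(\R^d)$, with norm $\|\cdot\|$. The letters $C,c$ denote positive constants that depend only on $d$ and may change from line to line. For $N\geq3$, we set
\[
K(N)=\exp\big(\sqrt{\log N\,\log\log N}\big).
\]

A \emph{deformation} is a map $\tau:\R^d\to\R^d$ with Lipschitz constant $\delta=\|\nabla\tau\|_\infty\leq1/2$. It acts by
\[
L_\tau f(x)=f(x-\tau(x)).
\]
The map $\gamma=\mathrm{Id}-\tau$ is a bi-Lipschitz bijection, whose Jacobian lies between $(1-\delta)^d$ and $(1+\delta)^d$. For two signals of norm $1$, we define
\[
D(f,g)=\inf_\tau\Big(\|f-L_\tau g\|+\|\nabla\tau\|_\infty\Big).
\]
This quantity is small when $f$ is obtained from $g$ by a translation, a small warping and a small additive perturbation. Signals with about $N$ samples in each direction are modelled by the class
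\[
\CN=\big\{f\ :\ \|f\|=1,\ \|\nabla f\|\leq1,\ \operatorname{supp}f\subset[-N,N]^d\big\}.
\]

We shall use the following compactness fact.
\begin{quote}
$(\ast)$ If $\|\nabla\tau_k\|_\infty\to0$ and $L_{\tau_k}g\to f\neq0$ in $L^2$, then a subsequence of $(\tau_k)$ converges locally uniformly to a constant $y$, and $f=g(\cdot-y)$.
\end{quote}
Indeed, $\tau_k(0)$ is bounded, since otherwise a subsequence of $L_{\tau_k}g$ would tend to $0$ in $L^2_{\rm loc}$. One then extracts a limit $y$ of $\tau_k(0)$, and approximates $g$ by continuous compactly supported functions.

\subsection{The scattering transform and earlier work\label{ss:earlier}}

The scattering transform $S_J$ iterates the operators $f\mapsto|f\star\psi_j|$, where $\psi_j$ is a wavelet of scale $2^j$, and averages each result with a filter $\phi_J$ of scale $2^J$. It is non-expansive. The decay of its energy with depth was studied in \cite{mallat,waldspurger,wgb,fg}, and Getter \cite{getter} proved norm preservation for every Parseval filter bank whose low-pass filter does not vanish at zero. Its stability to deformations is established in \cite[Theorem 2.12]{mallat} and refined in \cite{nt}. Mallat's bound involves the Hessian of $\tau$, a logarithmic factor, and a mixed norm of the signal that is infinite on a dense subset of $L^2$ \cite{fg}.

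In the converse direction, the wavelet modulus has instabilities \cite{mw}, which $S_J$ inherits. Here is a simple instance, for $d=1$. We assume $\psi,\phi\in L^1\cap L^2$ and $|\hat\psi(\omega)|\leq C|\omega|$, and let the constants depend on $\psi$ and $\phi$. Fix a smooth compactly supported $u\geq0$ with $\|u\|=1$ and $\|u'\|\leq1$. Let $v$ be a normalized copy of $u$, dilated by a factor proportional to $N$, and translated so that $u$ and $v$ have disjoint supports in $[-N,N]$. The signals $f_\pm=(v\pm u)/\sqrt2$ belong to $\CN$. Deformations preserve signs, so $D(f_-,f_+)$ and $D(f_-,-f_+)$ are both at least $1/\sqrt2$. However,
\begin{gather*}
\big||f_+\star\psi_j|-|f_-\star\psi_j|\big|\leq\sqrt2\min(|u\star\psi_j|,|v\star\psi_j|),\\
\sum_{2^j\leq\sqrt N}\|v\star\psi_j\|^2\leq\frac CN,\qquad
\sum_{2^j>\sqrt N}\|u\star\psi_j\|^2\leq\frac C{\sqrt N},\qquad
\|u\star\phi_J\|^2\leq C2^{-J}.
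\end{gather*}
The following layers are non-expansive, hence $\|S_Jf_+-S_Jf_-\|\leq CN^{-1/4}$ for $2^J\geq N$.

Convolutional kernel networks \cite{ckn} are stable to deformations and preserve the signal \cite{bm}, but that recovery result is not a stability estimate. Two-sided bounds have been studied for groups of isometries \cite{cim}, and $\ell^2(\Z)$ modulo shifts has no bi-Lipschitz embedding in a Hilbert space \cite{dr}. To our knowledge, no inverse inequality in terms of $D$ with a subpolynomial constant was known for any deformation-stable representation.

The closest results concern the edit distance between words of length $N$. Ostrovsky and Rabani \cite{or} embedded it in $\ell^1$ with distortion $K(N)^C$, by a recursion on overlapping subwords. Two recent preprints \cite{oai1,oai2} show that this order is optimal; the second one uses words built from finite circles, followed by a coding step. We borrow from \cite{or} the idea of the recursion and the way it balances depth against scale ratio. The construction of Section~\ref{s:opt} was prompted by the finite-circle idea, and we claim no priority for its combinatorial part. It is analysed with the Fourier method of \cite{kn}. The division of a layer into patch extraction, non-linearity and pooling comes from \cite{ckn,bm}, as does the layerwise commutator argument, which goes back to \cite{mallat}. Gaussian features were used to embed quotient spaces in \cite{hr}. What is new here is the treatment of arbitrary $L^2$ signals in any dimension, with Lipschitz stability in one direction and the reconstruction of an actual deformation in the other. None of the results just cited is used in the proofs.

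\subsection{A redesigned cascade\label{ss:network}}

A network depends on a range $R\geq R_0$ and a precision $\epsilon\in[1/R,1/2]$, where $R_0$ is a large constant depending only on $d$. We set
\begin{gather*}
n=\Big\lceil\sqrt{\log R/\log\log R}\Big\rceil,\qquad b=R^{2/n},\qquad
\kappa=\epsilon^4/n,\qquad\eta=\epsilon\kappa/16,\\
\ell_k=b^k/R,\qquad r_k=\eta\ell_k,\qquad M=R^{20d}.
\end{gather*}
The network has $n$ layers. Layer $k$ reads patches of size $\ell_k$ and pools over the much smaller radius $r_k$. Note that $\ell_n=R$, $3\leq b\leq K(R)^2$ and $R^{-7}\leq r_0\leq1/R$.

\paragraph{Patches.} Let $F$ be a function on $\R^d$ with values in a separable Hilbert space $H$, whose norm we write $|\cdot|$. Then $P_\ell F(x)$ is the function $t\mapsto F(x+\ell t)$, seen as an element of $L^2([-1,1]^d;H)$ for the uniform probability measure. The operator $P_\ell$ is a linear isometry.

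\paragraph{Non-linearity.} Let $(\langle\xi,v\rangle)_{v\in H}$ be a centered Gaussian process with covariance $\langle v,v'\rangle$, defined on a standard probability space $\Omega$. We set
\[
\theta(v)=\exp\big(\langle\xi,v\rangle-|v|^2\big),\qquad
\Theta(v)=\min\big(1,(|v|-1)_+\big)\,\theta(v).
\]
These are non-negative elements of $L^2(\Omega)$, and
\begin{equation}\label{eq:kernel}
\langle\theta(v),\theta(v')\rangle=e^{-|v-v'|^2/2}.
\end{equation}
Hence $\|\theta(v)\|=1$, $\theta$ is $1$-Lipschitz and $\Theta$ is $2$-Lipschitz. Let $\Sigma$ be the set of powers of $2$ in $[1/M,M]$, with the counting measure. The non-linearity of the network is
\[
\rho(v)=\frac1{2\sqrt{|\Sigma|}}\Big(\sigma\,\Theta(v/\sigma)\Big)_{\sigma\in\Sigma}\ \in L^2(\Omega\times\Sigma).
\]
It is $1$-Lipschitz and $\rho(0)=0$. We call the points of $\Omega\times\Sigma$ \emph{channels}. When $v=P_\ell F(x)$, the quantity $\langle\xi,v\rangle$ is the convolution of $F$ with a white noise filter of width $2\ell$.

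\paragraph{Pooling.} For a measure $\mu$ on $\R^d$ and $G:\R^d\to L^2(\Omega\times\Sigma)$, we set, channel by channel,
\[
A_\mu G=\Big(\int G(y)^2\,d\mu(y)\Big)^{1/2}.
\]
Fix a smooth $h\geq0$ supported in the unit ball, with $\int h^2=1$, and let $h_r=r^{-d/2}h(\cdot/r)$. We write $A_rG(x)$ when $d\mu(y)=h_r(x-y)^2dy$, and $A_\infty G$ when $\mu$ is the Lebesgue measure.

\medskip
The network is now defined by $F_0[f]=f\star h_{r_0}^2$ and
\begin{gather*}
Q_k[f]=P_{\ell_k}F_{k-1}[f]\quad(1\leq k\leq n),\qquad
F_k[f]=A_{r_k}\rho(Q_k[f])\quad(1\leq k<n),\\
\Phi_{R,\epsilon}f=A_\infty\rho(Q_n[f]).
\end{gather*}

\section{Theorem statement\label{s:statement}}

The representation of the first theorem is a weighted concatenation of the networks $\Phi_{R,\epsilon}$, followed by a normalization. It does not depend on $N$.

\begin{thm}\label{thm:main}
For every $d\geq1$, there is a map $\Phi$ from $L^2(\R^d)$ to a Hilbert space with the following properties.
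\begin{enumerate}
\item[(i)] For all $f,g$, $\|\Phi f\|=\|f\|$ and $\|\Phi f-\Phi g\|\leq\|f-g\|$.
\item[(ii)] For all $f$ and every deformation $\tau$, $\|\Phi(L_\tau f)-\Phi f\|\leq C\|\nabla\tau\|_\infty\|f\|$.
\item[(iii)] $\Phi f=\Phi g$ if and only if $g$ is a translate of $f$.
\item[(iv)] For all $N\geq3$ and $f,g\in\CN$,
\[
c\,\|\Phi f-\Phi g\|\leq D(f,g)\leq K(N)^C\,\|\Phi f-\Phi g\|^{1/8}.
\]
\end{enumerate}
\end{thm}

The second theorem shows that a power of $K(N)$ is unavoidable, whatever the H\"older exponent, and even if (ii) is considerably weakened.

\begin{thm}\label{thm:opt}
There is $c>0$ such that the following holds for all large $N$. Let $\Phi$ be any non-expansive map from $L^2(\R^d)$ to a Hilbert space. Assume that, for $f\in\CN$ and every smooth deformation $\tau$,
\begin{equation}\label{eq:weak}
\|\Phi(L_\tau f)-\Phi f\|\leq K(N)^c\Big(\frac{\|\tau\|_\infty}N+\|\nabla\tau\|_\infty+\|\nabla^2\tau\|_\infty\Big).
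\end{equation}
Then there are $f,g\in\CN$ such that
\[
D(f,g)\geq c\qquad\text{and}\qquad\|\Phi f-\Phi g\|\leq K(N)^{-c}.
\]
\end{thm}

Let us comment on these statements.

The term $\|\tau\|_\infty/N$ in \eqref{eq:weak} allows representations that are only averaged over a window of size $N$, and the factor $K(N)^c$ allows logarithmic losses.

Mallat measures deformations by $\|\nabla\tau\|_\infty+\|\nabla^2\tau\|_\infty$. Both theorems remain true if this quantity is used in the definition of $D$. Indeed, $\tilde\tau=\tau\star h^2$ satisfies $\|\nabla\tilde\tau\|_\infty\leq\|\nabla\tau\|_\infty$ and $\|\tilde\tau-\tau\|_\infty+\|\nabla^2\tilde\tau\|_\infty\leq C\|\nabla\tau\|_\infty$. Moreover $\|L_{\tilde\tau}g-L_\tau g\|\leq C\|\tilde\tau-\tau\|_\infty\|\nabla g\|$. On $\CN$, the two versions of $D$ therefore agree up to a constant factor.

We do not claim that the exponent $1/8$ is optimal. It cannot, however, be replaced by $1$ without a polynomial loss.

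\begin{prop}\label{prop:lip}
Let $\Phi$ be a non-expansive map from $L^2(\R^d)$ to a Hilbert space that satisfies (ii) with a constant $C_0>0$. For all large $N$, there are $f,g\in\CN$ with $D(f,g)>0$ and $\|\Phi f-\Phi g\|\leq CC_0N^{-1/3}D(f,g)$.
\end{prop}

Finally, these results concern information, not computation. We do not address the number of channels needed to approximate $\Phi$, nor the cost of inverting it.

\section{Principle of the proof\label{s:principle}}

We prove Theorem~\ref{thm:main} by induction over the layers. Deformation stability costs a factor $nb/\eta$, paid once. Inversion costs a factor of order $\log R$ per layer. The value of $n$ balances $b=R^{2/n}$ against $(\log R)^n$.

The first lemma, proved in paragraph~\ref{ss:stab}, contains the direct estimates.

\begin{lem}\label{lem:stab}
The map $\Phi_{R,\epsilon}$ is non-expansive, vanishes at $0$, and satisfies
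\[
\|\Phi_{R,\epsilon}(L_\tau f)-\Phi_{R,\epsilon}f\|\leq C\,\frac{nb}\eta\,\|\nabla\tau\|_\infty\|f\|.
\]
If $\|f\|\leq1$, each $Q_k[f]$ is bounded by $M$, is $M$-Lipschitz, and has $L^2$ norm at most $1$.
\end{lem}

The second one, proved in paragraph~\ref{ss:pool}, says that pooling forgets where a patch is, but remembers which patches are present.

\begin{lem}\label{lem:pool}
There is $\Lambda\in[1,C\log R]$, depending only on $R$ and $d$, with the following property. Let $Q,Q':\R^d\to H$ be bounded by $M$, $M$-Lipschitz, and of $L^2$ norm at most $1$. Let $\mu$ be a probability measure or the Lebesgue measure, and set
\[
e(y)=\operatorname{dist}\big(Q(y),\ \{0\}\cup Q'(\operatorname{supp}\mu)\big).
\]
Then, for every Borel set $U$ with $1\leq\mu(U)<\infty$,
\[
\int_Ue^2\,d\mu\leq\Lambda^2\|A_\mu\rho(Q)-A_\mu\rho(Q')\|^2+\frac{\mu(U)}M.
\]
\end{lem}

We write $T=2^d\Lambda^2$. Then $T^{n+1}\leq K(R)^C\leq R$, since $R\geq R_0$.

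\subsection{Alignment of patches}

For $\|f\|,\|g\|\leq1$, let $u=F_0[f]$, $u'=F_0[g]$ and
\[
\Delta_k(z,s)=\big|Q_k[f](z)-Q_k[g](z-s)\big|.
\]
Let $I(z,\ell)$ be the closed cube of center $z$ and side $\ell$. An \emph{alignment} of a measurable set $X$ is a measurable set $E\subset X$, together with an $(\epsilon/2)$-Lipschitz map $\tau:E\to\R^d$ that takes finitely many values. Its \emph{cost} is
\[
\int_E|u(x)-u'(x-\tau(x))|^2dx+\int_{X\setminus E}u(x)^2dx.
\]

\begin{lem}\label{lem:align}
Let $1\leq k\leq n$, $\|f\|,\|g\|\leq1$ and $z,s\in\R^d$. Every measurable $X\subset I(z,\ell_k)$ has an alignment with $|\tau-s|\leq4r_{k-1}$ on $E$, whose cost is at most
\[
T^k\ell_k^d\Big(\Delta_k(z,s)^2+\frac kM\Big)+(k-1)d\kappa\int_Xu^2.
\]
\end{lem}

\begin{proof}
For $k=1$, take $E=X$ and $\tau=s$. The cost is at most $(2\ell_1)^d\Delta_1(z,s)^2$.

Assume the result for some $k<n$, and let $X\subset I(z,\ell_{k+1})$. Define the continuous function
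\[
e_k(y)=\min\Big(|Q_k[f](y)|,\ \min_{|s'-s|\leq2r_k}\Delta_k(y,s')\Big).
\]
Fix $x$, and apply Lemma~\ref{lem:pool} to $Q=Q_k[f]$, $Q'=Q_k[g](\cdot-s)$, $d\mu(y)=h_{r_k}(x-y)^2dy$ and $U=\R^d$. The support of $\mu$ has diameter at most $2r_k$, so $e_k\leq e$ on this support. We obtain
\[
\int h_{r_k}(x-y)^2e_k(y)^2dy\leq\Lambda^2\big|F_k[f](x)-F_k[g](x-s)\big|^2+\frac1M.
\]
We integrate over $x\in I(z,2\ell_{k+1})$. As $b\geq3$, this cube contains the $r_k$-neighborhood of $I^+=I(z,\ell_{k+1}+\ell_k)$. Therefore
\begin{equation}\label{eq:ek}
\int_{I^+}e_k^2\leq(2\ell_{k+1})^d\Big(\Lambda^2\Delta_{k+1}(z,s)^2+\frac1M\Big).
\end{equation}

Let $\Gamma$ be a translate of the grid $(1+\kappa)\ell_k\Z^d$. For $y\in\Gamma$, set $X_y=X\cap I(y,\ell_k)$. This set is empty unless $y\in I^+$. We claim that $X_y$ has an alignment with $|\tau-s|\leq4r_k$ and cost at most
\[
T^k\ell_k^d\Big(e_k(y)^2+\frac kM\Big)+(k-1)d\kappa\int_{X_y}u^2.
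\]
If $e_k(y)=\Delta_k(y,s')$ with $|s'-s|\leq2r_k$, this is the inductive hypothesis at $(y,s')$, because $2r_k+4r_{k-1}\leq4r_k$. If $e_k(y)=|Q_k[f](y)|$, we apply the inductive hypothesis to the pair $(f,0)$. For this pair, every alignment costs $\int_{X_y}u^2$, which is thus below the stated bound. The empty alignment for $(f,g)$ has the same cost, and proves the claim.

Distinct cubes $I(y,\ell_k)$ are at distance at least $\kappa\ell_k$, and the values of $\tau$ on them differ by at most $8r_k=(\epsilon/2)\kappa\ell_k$. So the union of these alignments is an alignment of $X$. Its cost is at most
\[
T^k\sum_{y\in\Gamma\cap I^+}\ell_k^d\Big(e_k(y)^2+\frac kM\Big)+(k-1)d\kappa\int_Xu^2+\int_{X\setminus\bigcup_yX_y}u^2.
\]
We average this expression over a uniform translation of $\Gamma$. The mean of the sum is at most $\int_{I^+}(e_k^2+k/M)$. A given point lies outside all the cubes with probability $1-(1+\kappa)^{-d}\leq d\kappa$. By \eqref{eq:ek}, the average is at most
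\[
T^k(2\ell_{k+1})^d\Big(\Lambda^2\Delta_{k+1}(z,s)^2+\frac{k+1}M\Big)+kd\kappa\int_Xu^2.
\]
Some translate of the grid achieves this bound, which gives the result for $k+1$.
\end{proof}

\subsection{Inversion of one network}

The part of $f$ that a network of range $R$ cannot see is measured by
\[
\omega_R(f)=\|f\|_{L^2(\R^d\setminus I(0,R/2))}+\sup_{|y|\leq1/R}\|f-f(\cdot-y)\|.
\]
For every $f\in L^2$, it tends to $0$ when $R\to\infty$.

\begin{prop}\label{prop:one}
If $\|f\|=\|g\|=1$ and $\|\Phi_{R,\epsilon}f-\Phi_{R,\epsilon}g\|^2\leq\epsilon^4T^{-n-1}$, then
\[
D(f,g)\leq C\Big(\epsilon+\sqrt{\omega_R(f)+\omega_R(g)}\Big).
\]
\end{prop}

\begin{proof}
Let $X=I(0,R/2)$. We apply Lemma~\ref{lem:pool} to $Q_n[f]$ and $Q_n[g]$, with the Lebesgue measure and $U=X$. As $Q_n[g]$ is square integrable, $0$ is in the closure of its range. So there are $z\in X$ and $s\in\R^d$ such that
\[
\Delta_n(z,s)^2\leq(2/R)^d\Lambda^2\epsilon^4T^{-n-1}+2/M=R^{-d}\epsilon^4T^{-n}+2/M.
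\]
Since $X\subset I(z,\ell_n)$, Lemma~\ref{lem:align} gives an alignment $(E,\tau)$ of $X$ with cost at most
\[
\epsilon^4+T^nR^d\,\frac{n+2}M+nd\kappa\leq C\epsilon^4.
\]
By Kirszbraun's theorem, $\tau$ extends to an $(\epsilon/2)$-Lipschitz map on $\R^d$.

Let $a=\epsilon^2+\omega_R(f)+\omega_R(g)$. Since $r_0\leq1/R$, the three quantities $\|f-u\|$, $\|g-u'\|$ and $\|u\|_{L^2(X^c)}$ are at most $a$. Hence
\[
\|u-L_\tau u'\|_{L^2(E)}+\|u\|_{L^2(E^c)}\leq Ca.
\]
It remains to bound $L_\tau u'$ outside $E$. The bijection $\gamma=\mathrm{Id}-\tau$ is a piecewise translation on $E$, so
\[
\|u'\|_{L^2(\gamma(E))}=\|L_\tau u'\|_{L^2(E)}\geq\|u\|_{L^2(E)}-Ca\geq1-Ca.
\]
As $\|u'\|\leq1$, we deduce that $\|u'\|^2_{L^2(\gamma(E)^c)}\leq Ca$, and then that $\|L_\tau u'\|_{L^2(E^c)}\leq C\sqrt a$. Because $a\leq C$, these estimates add up to $\|f-L_\tau g\|\leq C\sqrt a$.
\end{proof}

\subsection{Conclusion}

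We concatenate the networks with $R=2^i\geq R_0$ and $\epsilon=2^{-j}$, $1\leq j\leq i$:
\[
\Psi f=\Big(\frac1{4i^2}\,\frac\eta{nb}\,\Phi_{R,\epsilon}f\Big)_{i,j}.
\]
By Lemma~\ref{lem:stab}, $\Psi$ is $\frac12$-Lipschitz, vanishes at $0$ and satisfies (ii). For $\|f\|=1$ and $t\geq0$, we define
\[
\Phi(tf)=t\,\Big(\Psi f,\ \sqrt{1-\|\Psi f\|^2}\Big).
\]
This map preserves the norm. Since $x\mapsto\sqrt{1-x^2}$ is $1$-Lipschitz on $[0,\frac12]$, unit signals satisfy
\[
\|\Psi f-\Psi g\|\leq\|\Phi f-\Phi g\|\leq\sqrt2\,\|\Psi f-\Psi g\|\leq\|f-g\|.
\]
Property (i) follows from the identity $\|tp-t'p'\|^2=(t-t')^2+tt'\|p-p'\|^2$, valid for unit vectors $p,p'$. If $\|f\|=1$, normalizing $L_\tau f$ moves it by at most $C\|\nabla\tau\|_\infty$. So (ii) passes from $\Psi$ to $\Phi$. Properties (i) and (ii) give translation invariance and the first inequality of (iv).

Assume that $\Phi f=\Phi g\neq0$. By homogeneity and (i), we may take $\|f\|=\|g\|=1$. Proposition~\ref{prop:one} then applies to all our pairs $(R,\epsilon)$. Letting $R\to\infty$, then $\epsilon\to0$, we get $D(f,g)=0$. With $(\ast)$, this proves (iii).

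Finally, let $f,g\in\CN$ and $\epsilon=2^{-j}$. Let $R=2^i$ be the smallest power of $2$ above $\max(R_0,4N\epsilon^{-2})$. Then $\omega_R(f),\omega_R(g)\leq\epsilon^2$. As $nb/\eta=16n^2b\,\epsilon^{-5}$, Proposition~\ref{prop:one} gives $D(f,g)\leq C\epsilon$ as soon as
\[
\|\Phi f-\Phi g\|\leq\frac{\epsilon^7}{64\,i^2n^2b\,T^{(n+1)/2}}.
\]
The denominator is at most $K(R)^C$. Since $R\leq\max(N,1/\epsilon)^C$, and $K$ grows more slowly than any power, it is at most $K(N)^C/\epsilon$. We have thus shown that
\[
\|\Phi f-\Phi g\|\leq\epsilon^8K(N)^{-C}\quad\Longrightarrow\quad D(f,g)\leq C\epsilon.
\]
Taking the smallest admissible $\epsilon$, or using $D\leq2$ if there is none, proves (iv). \qed

\section{Optimality of the theorem\label{s:opt}}

We now prove Theorem~\ref{thm:opt}. The notation is independent of that of paragraph~\ref{ss:network}. We index a family of signals by a finite abelian group, so that certain steps in the group change $\Phi$ very little. Fourier analysis then forces one further step to change $\Phi$ very little, although it moves the signal by a fixed amount for $D$.

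Let $n$ be the largest integer with $n^{33n^2}\leq N$, and let $B=n^{32n}$. We take $N$ large. Then $n\log n$ is comparable to $\log K(N)$, and we choose $c$ such that $K(N)^c\leq n^{n/4}$.

\paragraph{The group.} Consider a tree of height $n$ in which each internal vertex has $n^3$ children. The leaves have height $0$, and the root is denoted by $o$. The interval $[n,n^5]$ contains more than $(n+1)n^3$ primes. So we can give each vertex $v$ a prime $p_v$ in this interval, in such a way that siblings have distinct primes, as do vertices of different heights. Let
\[
\mathcal G=\prod_{\text{leaves }l}\ \prod_{v\succeq l}\Z/p_v\Z,
\]
where $v\succeq l$ means that $v$ is $l$ or an ancestor of $l$. For $\alpha\in\mathcal G$, let $\alpha_l=(\alpha_{l,v})_{v\succeq l}$. Let $e_v\in\mathcal G$ have its coordinates $(l,v)$ equal to $1$ for all leaves $l\preceq v$, and all its other coordinates equal to $0$. It has order $p_v$. For an internal vertex $v$, we set
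\[
s_v=e_v+\sum_{v'\text{ child of }v}e_{v'}.
\]

\paragraph{The words.} For a leaf $l$, the word $X_l(\alpha)$ is the single letter $(l,\alpha_l)$. For an internal vertex $v$ with children $v^1,\dots,v^{n^3}$, the word $X_v(\alpha)$ is the concatenation
\[
X_v(\alpha)=Y_0Y_1\cdots Y_{B-1},\qquad
Y_t=X_{v^1}(\alpha+ts_v)\cdots X_{v^{n^3}}(\alpha+ts_v).
\]
We call $Y_t$ a \emph{segment}, with \emph{counter} $t$ and the same height as $v$. A position in $X_o(\alpha)$ is specified by a path $o=v_n,\dots,v_0=l$ and counters $t_n,\dots,t_1$. The letter at this position is
\begin{equation}\label{eq:letter}
\Big(l,\ \big(\alpha_{l,v_k}+t_k+t_{k+1}\bmod p_{v_k}\big)_{0\leq k\leq n}\Big),\qquad t_0=t_{n+1}=0.
\end{equation}
The same formula describes $X_o(\alpha+e_o)$, provided that we set $t_{n+1}=1$.

\paragraph{The signals.} There are at most $n^{9n}$ letters. Let $q=2^{25}$ and $m=qn^2$. We encode each letter by a sequence of $m$ \emph{symbols} in $\{1,\dots,q\}$, in which every symbol appears $m/q$ times. We require that two distinct letters have no common subsequence of length $m/8$. Independent uniform choices achieve this: a given pair fails with probability at most $4^m(8/(7q))^{m/8}\leq2^{-m}$, and $n^{18n}2^{-m}<1$.

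The word $X_o(\alpha)$ becomes a sequence of symbols $(a_i)_{0\leq i<S}$, with $S=m(Bn^3)^n$. Fix $w\geq1$, depending only on $d$, and a smooth function $\beta$ supported in the ball of center $0$ and radius $w/10$, with $\|\beta\|=1$ and $\|\nabla\beta\|\leq1$. Let $\ex$ be the first basis vector of $\R^d$, and
\[
f_\alpha(x)=\frac1Z\sum_{i<S}a_i\,\beta(x-iw\ex),\qquad Z^2=\sum_{i<S}a_i^2.
\]
The number $Z^2\in[S,q^2S]$ does not depend on $\alpha$. Since $wS\leq n^{33n^2}\leq N$, we have $f_\alpha\in\CN$. The next two lemmas are proved in paragraphs~\ref{ss:cheap} and~\ref{ss:far}.

\begin{lem}\label{lem:cheap}
For every $\alpha$, every leaf $l$ and every internal vertex $v$,
\[
\|\Phi f_{\alpha+e_l}-\Phi f_\alpha\|^2\leq2n^{-3n},\qquad
\|\Phi f_{\alpha+s_v}-\Phi f_\alpha\|^2\leq Cn^{-14n}.
\]
\end{lem}

\begin{lem}\label{lem:far}
There is $c_0>0$, depending only on $d$, such that $D(f_\alpha,f_{\alpha+e_o})\geq c_0$ for every $\alpha$.
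\end{lem}

Let $\chi$ be a character of $\mathcal G$. Call a vertex $v$ \emph{active} if $\chi(e_v)\neq1$; in this case, $\chi(e_v)$ has order $p_v$. Suppose that the root is active. There are two possibilities.
\begin{itemize}
\item Some active internal vertex $v$ has fewer than $n$ active children. Then $\chi(s_v)$ is a product of between $1$ and $n$ roots of unity of distinct prime orders. Its order lies in $[2,n^{5n}]$, so $|\chi(s_v)-1|\geq n^{-5n}$.
\item Every active internal vertex has at least $n$ active children. Then at least $n^n$ leaves are active, and each of them satisfies $|\chi(e_l)-1|\geq n^{-5}$.
\end{itemize}
It follows that every character satisfies
\[
|\chi(e_o)-1|^2\leq4n^{10-n}\sum_{l}|\chi(e_l)-1|^2+4n^{10n}\sum_{v\text{ internal}}|\chi(s_v)-1|^2.
\]
Let $\widehat\Phi(\chi)$ be the Fourier coefficients of $\alpha\mapsto\Phi f_\alpha$, in the complexified Hilbert space. For uniform $\alpha$ and fixed $s\in\mathcal G$, Parseval's identity reads
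\[
\E\|\Phi f_{\alpha+s}-\Phi f_\alpha\|^2=\sum_\chi|\chi(s)-1|^2\,\|\widehat\Phi(\chi)\|^2.
\]
The tree has $n^{3n}$ leaves and fewer internal vertices. By Lemma~\ref{lem:cheap},
\[
\E\|\Phi f_{\alpha+e_o}-\Phi f_\alpha\|^2\leq8n^{10-n}+Cn^{-n}\leq n^{-n/2}.
\]
So some $\alpha$ satisfies $\|\Phi f_{\alpha+e_o}-\Phi f_\alpha\|\leq n^{-n/4}\leq K(N)^{-c}$. Taking also $c\leq c_0$, Lemma~\ref{lem:far} completes the proof of Theorem~\ref{thm:opt}. \qed

\section{Proof of Lemmas\label{s:lemmas}}

\subsection{Proof of Lemma~\ref{lem:stab}\label{ss:stab}}

The triangle inequality in $L^2(\mu)$ gives $|A_\mu G-A_\mu G'|\leq A_\mu(G-G')$ in each channel. By Fubini's theorem, $A_r$ and $A_\infty$ are non-expansive. All the operations of the network are thus non-expansive and vanish at $0$. In particular, $F_k=F_k[f]$ and $Q_k=Q_k[f]$ have $L^2$ norm at most $\|f\|$.

\emph{Regularity.} Let $G_0=f$ and $G_k=\rho(Q_k)$. For $0\leq k<n$, set
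\[
m_k(x)^2=r_k^{-d}\int_{|y-x|\leq2r_k}|G_k(y)|^2dy.
\]
Then $\|m_k\|\leq C\|f\|$ and $\|m_k\|_\infty\leq r_k^{-d/2}\|f\|$. When $|x-x'|\leq r_k$, we have
\begin{equation}\label{eq:reg}
|F_k(x)|\leq Cm_k(x),\qquad|F_k(x)-F_k(x')|\leq C\,\frac{|x-x'|}{r_k}\,m_k(x).
\end{equation}
For $k=0$, this follows from the Cauchy--Schwarz inequality. For $k\geq1$, it follows from the channelwise bound
\[
|A_rG(x)-A_rG(x')|^2\leq\int|h_r(x-y)-h_r(x'-y)|^2G(y)^2dy.
\]
Since $r_k\geq R^{-7}$, if $\|f\|\leq1$ then $F_k$ is bounded by $M$ and $M$-Lipschitz. The same holds for $Q_{k+1}$.

\emph{Commutators.} Let $\delta=\|\nabla\tau\|_\infty$, $\gamma=\mathrm{Id}-\tau$, and let $\mathcal J$ be the Jacobian of $\gamma$. After a change of variables, in each channel,
\begin{align*}
A_r(L_\tau G)(x)&=\big\|h_r(x-y)\,L_\tau G(y)\big\|_{L^2(dy)},\\
L_\tau(A_rG)(x)&=\big\|h_r(\gamma(x)-\gamma(y))\,\mathcal J(y)^{1/2}\,L_\tau G(y)\big\|_{L^2(dy)}.
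\end{align*}
The two kernels vanish for $|x-y|>2r$, and differ by at most $C\delta r^{-d/2}$. Hence
\[
\|A_rL_\tau G-L_\tau A_rG\|\leq C\delta\|G\|.
\]
The same change of variables gives $\|A_\infty L_\tau G-A_\infty G\|\leq C\delta\|G\|$. Together with Young's inequality, it also gives $\|F_0[L_\tau f]-L_\tau F_0[f]\|\leq C\delta\|f\|$.

Now let $\ell=\ell_{k+1}$. We have
\[
(P_\ell L_\tau F_k-L_\tau P_\ell F_k)(x)(t)=F_k(\gamma(x+\ell t))-F_k(\gamma(x)+\ell t),
\]
and the two arguments of $F_k$ are at distance at most $\sqrt d\,\delta\ell$. If this number is at most $r_k$, we use \eqref{eq:reg} at the point $\gamma(x)+\ell t$. Otherwise, we bound each term in $L^2$ by $C\|f\|$. In both cases,
\[
\|P_\ell L_\tau F_k-L_\tau P_\ell F_k\|\leq C\delta\,\frac{\ell_{k+1}}{r_k}\,\|f\|=C\delta\,\frac b\eta\,\|f\|.
\]
The non-linearity $\rho$ commutes with $L_\tau$. Since all the operations are non-expansive, these errors add up along the $n$ layers, which proves the lemma. \qed

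\subsection{Proof of Lemma~\ref{lem:pool}\label{ss:pool}}

Let $\lambda=\sqrt{26d\log M}$. Fix $\sigma\in\Sigma$, and define
\[
V=\{y:e(y)>\lambda\sigma\},\qquad V'=\{y\in\operatorname{supp}\mu:|Q'(y)|>\sigma\}.
\]
On $V$, we have $|Q|\geq e>2\sigma$. By Markov's inequality, $\sigma^2\mu(V)$ and $\sigma^2\mu(V')$ are at most $M^2$. Consider the following non-negative elements of $L^2(\Omega)$:
\begin{align*}
p_\sigma&=\sigma\Big(\int\Theta(Q/\sigma)^2d\mu\Big)^{1/2},&
q&=\sigma\Big(\int_V\theta(Q/\sigma)^2d\mu\Big)^{1/2},\\
p'_\sigma&=\sigma\Big(\int\Theta(Q'/\sigma)^2d\mu\Big)^{1/2},&
q'&=\sigma\Big(\int_{V'}\theta(Q'/\sigma)^2d\mu\Big)^{1/2}.
\end{align*}
The definition of $\Theta$ gives $q\leq p_\sigma$ and $p'_\sigma\leq q'$, hence $q\leq|p_\sigma-p'_\sigma|+q'$. We multiply by $q$ and integrate, to get $\|q\|^2\leq\|q\|\,\|p_\sigma-p'_\sigma\|+\langle q,q'\rangle$. Therefore
\begin{equation}\label{eq:V}
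\sigma^2\mu(V)=\|q\|^2\leq\|p_\sigma-p'_\sigma\|^2+2\langle q,q'\rangle.
\end{equation}

To bound $\langle q,q'\rangle$, we cut $\R^d$ into cubes of diameter $\sigma M^{-5}$. On each cube, $Q/\sigma$ and $Q'/\sigma$ vary by at most $M^{-4}$. If a cube meets $V$, then $|Q|\geq\sigma/2$ on the whole cube. As $\|Q\|_{L^2}\leq1$, the number of such cubes is at most
\[
4\sigma^{-2}\big(\sqrt d\,M^5/\sigma\big)^d\leq M^{9d}.
\]
The same bound holds for $V'$. Let $V_i$ and $V'_j$ be the non-empty intersections of $V$ and $V'$ with the cubes, and choose $y_i\in V_i$, $y'_j\in V'_j$. Define $\bar q$ like $q$, with $Q$ replaced by $Q(y_i)$ on $V_i$, and define $\bar q'$ similarly. Since $\theta$ is $1$-Lipschitz and has norm $1$,
\[
\|q-\bar q\|,\ \|q'-\bar q'\|\leq M^{-3},\qquad\|q\|,\ \|\bar q\|,\ \|q'\|,\ \|\bar q'\|\leq M.
\]
Moreover, $\bar q\leq\sigma\sum_i\mu(V_i)^{1/2}\theta(Q(y_i)/\sigma)$, and likewise for $\bar q'$. By the definition of $V$, $|Q(y_i)-Q'(y'_j)|>\lambda\sigma$ for all $i,j$. Equation~\eqref{eq:kernel} and the Cauchy--Schwarz inequality yield
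\[
\langle\bar q,\bar q'\rangle\leq\sigma^2e^{-\lambda^2/2}\sum_{i,j}\sqrt{\mu(V_i)\mu(V'_j)}\leq M^{-13d}M^{9d}M^2\leq M^{-2}.
\]
So $\langle q,q'\rangle\leq3M^{-2}$, and \eqref{eq:V} becomes
\[
\sigma^2\mu\{e>\lambda\sigma\}\leq\|p_\sigma-p'_\sigma\|^2+6M^{-2}.
\]

We now sum over $\sigma$. Since $e\leq M$, we have, pointwise,
\[
e^2\leq4\lambda^2M^{-2}+4\lambda^2\sum_{\sigma\in\Sigma}\sigma^2\,\mathbf 1_{e>\lambda\sigma}.
\]
In addition, $\sum_\sigma\|p_\sigma-p'_\sigma\|^2=4|\Sigma|\,\|A_\mu\rho(Q)-A_\mu\rho(Q')\|^2$. Consequently,
\[
\int_Ue^2d\mu\leq16\lambda^2|\Sigma|\,\|A_\mu\rho(Q)-A_\mu\rho(Q')\|^2+4\lambda^2\big(\mu(U)+6|\Sigma|\big)M^{-2}.
\]
The last term is at most $\mu(U)/M$, because $\mu(U)\geq1$ and $R\geq R_0$. The lemma holds with $\Lambda=4\lambda\sqrt{|\Sigma|}\leq C\log R$. \qed

\subsection{Proof of Lemma~\ref{lem:cheap}\label{ss:cheap}}

Adding $e_l$ to $\alpha$ only changes the letters attached to the leaf $l$. These letters carry a fraction $n^{-3n}$ of the energy of each signal, and the symbols are positive. So $\|f_{\alpha+e_l}-f_\alpha\|^2\leq2n^{-3n}$, which gives the first inequality.

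Adding $s_v$ only changes the occurrences of the subword $X_v$. In each occurrence, it replaces $Y_0\cdots Y_{B-1}$ by $Y_1\cdots Y_B$. We identify the symbol number $i$ with the interval $[(i-\frac12)w,(i+\frac12)w]$ of the first axis. Let $\ell\geq1$ be the length of one segment of $X_v$.

Choose a smooth function $\tau_0:\R\to[0,\ell]$ that vanishes outside the occurrences of $X_v$, and equals $\ell$ on each of them, except on its first and last $\sqrt B$ segments. We can ensure that $|\tau_0'|+|\tau_0''|\leq CB^{-1/2}$. Note also that $\ell\leq N/B$.

For $\tau(x)=-\tau_0(x_1)\ex$, the signals $L_\tau f_\alpha$ and $f_{\alpha+s_v}$ coincide outside the transition zones, whose total length is at most $2wSB^{-1/2}$. Both signals are bounded by $CS^{-1/2}$, and supported in a tube of radius $w/10$ around the first axis. Hence $\|L_\tau f_\alpha-f_{\alpha+s_v}\|\leq CB^{-1/4}$. With \eqref{eq:weak},
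\[
\|\Phi f_{\alpha+s_v}-\Phi f_\alpha\|\leq CB^{-1/4}+Cn^{n/4}B^{-1/2}\leq Cn^{-7n}.\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:far}\label{ss:far}}

Let $f=f_\alpha$ and $f'=f_{\alpha+e_o}$, with symbols $(a_i)$ and $(a'_i)$. Assume that $\|f-L_\tau f'\|+\delta\leq c_0$, where $\delta=\|\nabla\tau\|_\infty$, and $c_0\leq1/10$ is a small constant. Let $\gamma=\mathrm{Id}-\tau$.

\emph{Most symbols are matched.} Let $\mathcal B_i$ and $\mathcal B_i^+$ be the closed balls of center $iw\ex$ and radii $w/10$ and $w/3$. The set $\gamma(\mathcal B_i^+)$ has diameter less than $4w/5$, so it meets at most one ball $\mathcal B_j$. We say that $i$ is \emph{matched} with $j=j(i)$ if $\gamma(\mathcal B_i)$ meets $\mathcal B_j$ and $a_i=a'_j$.

We claim that an unmatched index $i$ satisfies $\|f-L_\tau f'\|_{L^2(\mathcal B_i^+)}\geq1/(2Z)$. This is clear if $\gamma(\mathcal B_i)$ meets no ball $\mathcal B_j$, $0\leq j<S$. If it meets $\mathcal B_j$, then $\gamma^{-1}(\mathcal B_j)\subset\mathcal B_i^+$, since $w/10+2w/9<w/3$. The norm of $ZL_\tau f'$ on $\mathcal B_i^+$ is then $a'_j(1+O(\delta))$, which is within $1/2$ of $a'_j$ when $c_0$ is small enough. The norm of $Zf$ on this ball is the integer $a_i\neq a'_j$, and the claim follows.

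The balls $\mathcal B_i^+$ are disjoint. So there are at most $4Z^2c_0^2\leq4q^2c_0^2S$ unmatched indices. For $c_0$ small enough, at least $3S/4$ indices are matched.

If $i<i'$ are both matched, then $|j(i')-j(i)-(i'-i)|\leq\delta(i'-i+\frac15)+\frac25<i'-i$. Thus
\[
0<j(i')-j(i)<2(i'-i).
\]
In particular, the matching is increasing. The matched symbols of a segment are sent into at most three segments of the same height, and those of a letter into at most three letters.

\emph{Few symbols can be matched.} Consider a segment of $X_o(\alpha)$, with counter $t$, and the counters $t'$ of the at most three segments into which it is sent. Call one of its $n^3$ subwords $X_{v'}$ \emph{exceptional} if $p_{v'}$ divides a non-zero difference $t-t'$. Such a difference is smaller than $n^{32n}$ in absolute value, so it has at most $32n$ prime divisors in $[n,n^5]$. The segment therefore contains at most $96n$ exceptional subwords. Summing over the $n$ heights, the proportion of letter positions that lie in an exceptional subword is at most $96/n$.

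Take any other position, with path $(v_k)$ and counters $(t_k)$. Suppose that one of its symbols is matched into a position of $X_o(\alpha+e_o)$ that carries the same letter. The two positions have the same leaf, hence the same path. Let $(t'_k)$ be the counters of the second one, and let $d_k=t_k-t'_k$, with $d_0=0$ and $d_{n+1}=-1$. By \eqref{eq:letter},
\[
d_k+d_{k+1}\equiv0\pmod{p_{v_k}}\qquad(0\leq k\leq n).
\]
For $k=n$, this gives $d_n\neq0$. If $d_k\neq0$ for some $1\leq k\leq n$, then $p_{v_{k-1}}$ does not divide $d_k$, because the position lies in no exceptional subword. Hence $d_{k-1}\neq0$. By induction $d_0\neq0$, which is false.

The symbols of this position are thus matched into at most three letters, all different from its own. By the choice of the code, at most $3m/8$ of them are matched. Altogether, at most $(3/8+96/n)S$ indices are matched. For large $n$, this is less than $3S/4$, a contradiction. \qed

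\subsection{Proof of Proposition~\ref{prop:lip}}

Let $k=\lfloor(N/2)^{2/3}\rfloor$, and keep the function $\beta$ of Section~\ref{s:opt}. For $a\in(-\frac14,\frac14)^k$, set
\[
g_a=\frac1{\sqrt k}\sum_{j=1}^k\beta(\cdot-x_j),\qquad x_j=(j+a_j)\sqrt k\,\ex.
\]
For large $N$, $g_a\in\CN$. The map $a\mapsto\Phi g_a$ is Lipschitz with values in a Hilbert space, so it is differentiable at some point $a$, by Rademacher's theorem. Let $G$ be its differential at this point, and $(\mathbf b_j)$ the canonical basis of $\R^k$.

Let $s\in\{\pm1\}^k$. For small $t$, we have $g_{a+ts}=L_\tau g_a$, where $\tau$ equals $ts_j\sqrt k\,\ex$ near the $j$-th bump and interpolates linearly in between, with $\|\nabla\tau\|_\infty\leq8|t|$. So $\|Gs\|\leq8C_0$. Averaging over $s$ gives $\sum_j\|G\mathbf b_j\|^2\leq64C_0^2$. There is therefore an index $i$ such that, for small $t$,
\[
\|\Phi g_{a+t\mathbf b_i}-\Phi g_a\|\leq9C_0|t|/\sqrt k.
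\]

It remains to show that $D(g_{a+t\mathbf b_i},g_a)\geq c_1|t|$ for small $t$, with $c_1$ depending only on $d$. If not, there are deformations $\tau$, along a sequence $t\to0$, with
\[
\|g_{a+t\mathbf b_i}-L_\tau g_a\|+\|\nabla\tau\|_\infty\leq c_1|t|.
\]
By $(\ast)$, we may assume that $\tau\to0$ locally uniformly. On the ball of center $x_j$ and radius $w$, $\tau$ differs from $\tau(x_j)$ by at most $wc_1|t|$. Hence
\[
\|\beta(\cdot-\tau(x_j))-\beta(\cdot-y_j)\|\leq Cc_1|t|\sqrt k,
\]
where $y_i=t\sqrt k\,\ex$, and $y_j=0$ for $j\neq i$. The map $y\mapsto\beta(\cdot-y)$ is bi-Lipschitz near $0$, so $|\tau(x_j)-y_j|\leq Cc_1|t|\sqrt k$. For a neighbor $j$ of $i$, we also have $|\tau(x_i)-\tau(x_j)|\leq\frac32c_1|t|\sqrt k$. Together, these bounds give $|t|\sqrt k\leq Cc_1|t|\sqrt k$, which is false when $c_1$ is small enough. \qed

\begin{thebibliography}{99}

\bibitem{bm} A.~Bietti and J.~Mairal. Group invariance, stability to deformations, and complexity of deep convolutional representations. \emph{J. Mach. Learn. Res.}, 20, 2019.

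\bibitem{cim} J.~Cahill, J.~W. Iverson and D.~G. Mixon. Towards a bilipschitz invariant theory. arXiv:2305.17241.

\bibitem{dr} A.~Das and C.~Rosendal. A sphere obstruction for the Hilbert shift quotient. arXiv:2610.31468.

\bibitem{fg} H.~F\"uhr and M.~Getter. Energy propagation in scattering convolution networks can be arbitrarily slow. \emph{Appl. Comput. Harmon. Anal.}, 2025. arXiv:2406.05121.

\bibitem{getter} M.~Getter. Universal admissibility for scattering transforms. arXiv:2608.18064.

\bibitem{hr} I.~Haviv and O.~Regev. The Euclidean distortion of flat tori. \emph{J. Topol. Anal.}, 5, 2013.

\bibitem{kn} S.~Khot and A.~Naor. Nonembeddability theorems via Fourier analysis. \emph{Math. Ann.}, 334, 2006.

\bibitem{ckn} J.~Mairal, P.~Koniusz, Z.~Harchaoui and C.~Schmid. Convolutional kernel networks. In \emph{Advances in Neural Information Processing Systems}, 2014.

\bibitem{mallat} S.~Mallat. Group invariant scattering. \emph{Comm. Pure Appl. Math.}, 65, 2012.

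\bibitem{mw} S.~Mallat and I.~Waldspurger. Phase retrieval for the Cauchy wavelet transform. \emph{J. Fourier Anal. Appl.}, 21, 2015.

\bibitem{nt} F.~Nicola and S.~I. Trapasso. Stability of the scattering transform for deformations with minimal regularity. arXiv:2205.11142.

\bibitem{oai1} OpenAI. Edit distance in $\ell_1$: matching bounds up to constants in the exponent. Preprint, github.com/openai/math, September 2026.

\bibitem{oai2} OpenAI. Finite-circle obstructions, binary codes, and histogram embeddings for edit distance. Preprint, github.com/openai/math, September 2026.

\bibitem{or} R.~Ostrovsky and Y.~Rabani. Low distortion embeddings for edit distance. \emph{J. ACM}, 54, 2007.

\bibitem{waldspurger} I.~Waldspurger. Exponential decay of scattering coefficients. arXiv:1605.07464.

\bibitem{wgb} T.~Wiatowski, P.~Grohs and H.~B\"olcskei. Energy propagation in deep convolutional neural networks. \emph{IEEE Trans. Inform. Theory}, 64, 2018.

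\end{thebibliography}

\end{document}
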